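\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Pp}{\mathcal{P}_{T^\perp}}

\begin{document}
\title{On nuclear norm minimization below the threshold for exact matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nuclear norm minimization completes a $\mu$-incoherent $n\times n$ matrix of rank $r$ from order $\mu rn\log n$ random entries, and this order is necessary for exact recovery. Much less is known when the number of entries is only proportional to $n$. In that regime the kernel of the sampling operator meets the descent cone, and the usual dual certificates do not exist. We determine the accuracy of nuclear norm minimization in this regime. For $\mu r\le\varepsilon n^{1/8}$, order $\mu rn\log(1/\varepsilon)$ entries suffice for relative error $\varepsilon$ in the nuclear norm, whatever the condition number, and no estimator can do with a smaller order. The proof builds on an idea of Krahmer and St\"oger: descent directions that the measurements fail to see are controlled by the curvature of the nuclear norm ball. We show that every such direction is exponentially close to being orthogonal to the flat face of the ball at the ground truth.
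\end{abstract}

\section{Introduction}

In matrix completion one observes a matrix $X_0\in\R^{n\times n}$ of rank $r$ on a random set $\Omega$ of positions and would like to infer the other entries. The standard estimator, proposed for this problem in \cite{CR}, is a minimizer $\hat X$ of
\begin{equation}\label{SDP}
\begin{split}
\text{minimize}\quad&\|X\|_*\\
\text{subject to}\quad&X_{ab}=(X_0)_{ab}\quad\text{for all }(a,b)\in\Omega .
\end{split}
\end{equation}
Its behaviour for large samples is now understood. If $X_0$ has coherence $\mu$, then $\hat X=X_0$ with high probability once the number of samples satisfies $m\gtrsim\mu rn\log n$ \cite{Yan,Hariri}. The factor $\log n$ is needed to make sure that no row is missed \cite{CT}.

A few missed rows, however, spoil only a small part of the matrix. It is therefore natural to ask how many entries are needed for a prescribed relative accuracy $\varepsilon$, a question that goes back at least to Keshavan, Montanari, and Oh \cite{KMO08}. The relevant parameter is the oversampling ratio
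\[
d:=\frac{m}{\mu rn}.
\]
Missed rows force an error of at least $e^{-Cd}$. Upper bounds for uniform sampling with $d$ fixed, in contrast, decay like a power of $d$ \cite{KMO10,SS}. The best dependence on the accuracy that we know of is $m=O(n\log^2(1/\varepsilon))$. It was obtained for bounded rank and condition number, with a nonconvex algorithm and a specially designed sampling pattern \cite{GLZ}. This leaves open both the optimal rate under uniform sampling and whether the program \eqref{SDP} attains it.

In this paper we answer both questions when $\mu r$ is at most a small power of $n$. We show that
\[
\|\hat X-X_0\|_*\le e^{-cd}\,\|X_0\|_*
\]
as soon as $d$ exceeds an absolute constant, until the right-hand side reaches a negative power of $n$.

Our starting point is the analysis of Krahmer and St\"oger \cite{KS}, which concerns adversarial noise. They found that the kernel of the sampling operator is almost tangent to the nuclear norm ball, so that a descent cone analysis cannot yield good bounds. For blind deconvolution they overcame this obstacle by observing that the ball is curved in the offending directions. Below the threshold for exact recovery the obstacle is more severe, because the kernel actually enters the ball. We show that curvature determines how far it can enter.

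\subsection{Organization and contribution}
Section~\ref{sec:background} describes the model and earlier work. Section~\ref{sec:results} states the upper bound, Theorem~\ref{thm:main}, and the matching lower bound, Theorem~\ref{thm:lower}. In Section~\ref{sec:geometry} we derive the upper bound from a statement about the kernel, Proposition~\ref{prop:kernel}, and we prove the lower bound. Proposition~\ref{prop:kernel} is proved in Section~\ref{sec:kernel}. That section contains two tools that may be useful elsewhere: a golfing scheme with clipped updates, and a dimension-free way to regularize sparse matrix martingales. Section~\ref{sec:outlook} lists the questions that remain.

\section{Background and related work}\label{sec:background}

\subsection{Exact matrix completion}
Let $X_0=U\Sigma V^T$ be a singular value decomposition with $U,V\in\R^{n\times r}$, and let $u_a,v_b\in\R^r$ denote the rows of $U$ and $V$. We call $X_0$ \emph{$\mu$-incoherent} if
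\[
\|u_a\|^2\le\alpha\quad\text{and}\quad\|v_b\|^2\le\alpha\quad\text{for all }a,b\in[n],\qquad\text{where }\alpha:=\frac{\mu r}{n}.
\]
The positions $(a_1,b_1),\dots,(a_m,b_m)$ are independent and uniform on $[n]^2$, and $\Omega$ is the set of these positions.

After the first guarantees for \eqref{SDP} in \cite{CR,CT}, the golfing scheme of Gross \cite{Gross} and its refinement by Chen \cite{Chen} gave exact recovery for $d\gtrsim\log^2n$. Ding and Chen \cite{DC} improved this to $d\gtrsim\log n\log(2\mu r)$. Very recently, Yan et al.\ \cite{Yan} and Hariri \cite{Hariri} reached the optimal condition $d\gtrsim\log n$. These theorems do not address the range $d\ll\log n$.

\subsection{Completion from linearly many entries}
For random matrices of bounded rank, $C(r,\varepsilon)n$ entries determine the matrix up to accuracy $\varepsilon$ \cite{KMO08}. A trimmed spectral estimator achieves a root mean square error of order $\sqrt{rn/m}$ relative to the largest entry \cite{KMO10}. Max-norm estimators also have polynomial rates \cite{SS}. The onset of weak recovery is studied in \cite{BCN}.

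Gamarnik, Li, and Zhang \cite{GLZ} proved the bound $O(n\log^2(1/\varepsilon))$ mentioned above for alternating minimization, with samples placed on a union of random regular graphs. Kelner et al.\ \cite{Kelner} complete most rows and columns without any incoherence assumption, using a number of samples per row that grows with $n$.

For community detection, Fei and Chen \cite{FC} showed that a semidefinite relaxation has exponentially small error below its exact recovery threshold. Our result is an analogue for matrix completion, although the proofs are different.

\subsection{Descent cones and curvature}
The descent cone at $X_0$ consists of the directions in which the nuclear norm does not increase. The analysis of \cite{Chandra} bounds the error in terms of the smallest singular value of the measurement operator on this cone. In our regime that quantity may vanish. Indeed, if a nonzero row $a$ is never sampled, then $-e_ae_a^TX_0$ lies both in the cone and in the kernel.

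The remedy in \cite{KS} is to sort descent directions by their alignment with $X_0$. Well aligned directions are detected by the measurements. For the others, when $X_0$ has rank one, \cite[Lemma 5.7]{KS} gives
\begin{equation}\label{eq:KS}
\|X_0+Z\|_*\le\|X_0\|_*\quad\Longrightarrow\quad\|Z\|_F^2\le-2\ip{X_0,Z},
\end{equation}
so only a short step is possible. This yields bounds for randomized blind deconvolution under noise that is not too small, and it was developed further in \cite{KKS}. In \cite{KS} the number of measurements is polynomial in the inverse of the alignment threshold and carries logarithms of the dimension. We need a logarithmic dependence on the threshold, no logarithms of the dimension, and arbitrary rank.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\ip{\cdot,\cdot}$ is the Euclidean or trace inner product. We set $P_{U^\perp}=\Id-UU^T$, $P_{V^\perp}=\Id-VV^T$, and $\Pp Z=P_{U^\perp}ZP_{V^\perp}$. The symbol $\E_{t}$ denotes expectation conditional on the first $t$ samples. A sequence is \emph{predictable} if its $t$th term depends only on the first $t-1$ samples. The letters $c,C$ stand for positive absolute constants that may change from line to line.

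\section{Our results}\label{sec:results}

\subsection{Exponentially small error}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_1$ with the following property. Let $X_0\in\R^{n\times n}$ be $\mu$-incoherent of rank $r$ and let $0<\varepsilon\le1/2$. Assume that $n\ge C_1$, $\mu r\le\varepsilon n^{1/8}$, and
\[
m\ge C_1\,\mu rn\log(1/\varepsilon).
\]
Then, with probability at least $1-\exp(-n^{1/3})$, every matrix $X$ that agrees with $X_0$ on $\Omega$ and satisfies $\|X\|_*\le\|X_0\|_*$ obeys
\[
\|X-X_0\|_*\le\varepsilon\|X_0\|_* .
\]
In particular, this holds for every minimizer of \eqref{SDP}.
\end{theorem}

The singular values of $X_0$ are arbitrary. The program needs no trimming, no bound on the entries, and no knowledge of $r$ or $\mu$. Since $\|Z\|_F\le\|Z\|_*$ and $\|X_0\|_*\le\sqrt r\|X_0\|_F$, applying the theorem with $\varepsilon/\sqrt r$ gives a bound in the Frobenius norm.

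\begin{corollary}\label{cor:frob}
Let $0<\varepsilon\le1/2$, $n\ge C_1$, $\mu r^{3/2}\le\varepsilon n^{1/8}$, and $m\ge C_1\mu rn\log(\sqrt r/\varepsilon)$. Then, with probability at least $1-\exp(-n^{1/3})$, every minimizer of \eqref{SDP} satisfies $\|\hat X-X_0\|_F\le\varepsilon\|X_0\|_F$.
\end{corollary}

For bounded rank and coherence this replaces the $\log^2(1/\varepsilon)$ of \cite{GLZ} by $\log(1/\varepsilon)$. It does so under uniform sampling and without a bound on the condition number.

Theorem~\ref{thm:main} follows from a property of the kernel that does not involve $\Sigma$.

\begin{proposition}\label{prop:kernel}
Under the assumptions of Theorem~\ref{thm:main}, with probability at least $1-\exp(-n^{1/3})$, every $Z\in\R^{n\times n}$ that vanishes on $\Omega$ satisfies
\begin{align}
|\ip{UV^T,Z}|&\le\tfrac12\|\Pp Z\|_*+\tfrac{\varepsilon}{32}\|Z\|_*,\label{eq:ker1}\\
\|U^TZV\|_*&\le\|\Pp Z\|_*+\tfrac{\varepsilon}{16}\|Z\|_*.\label{eq:ker2}
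\end{align}
\end{proposition}

Without its last term, \eqref{eq:ker1} would be the usual null space condition behind exact recovery. With that term, it says that the kernel may meet the descent cone, but only in directions of very small alignment.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $\mu\ge2$, $\mu r\le n$, and $2\mu/n\le\varepsilon\le1/8$. Assume that
\[
m\le\tfrac14\,\mu rn\log\frac1{4\varepsilon}.
\]
Then for every estimator $\tilde X$ there is a $\mu$-incoherent matrix $X_0$ of rank $r$ such that, with probability at least $1/4$,
\[
\|\tilde X-X_0\|_*\ge2\varepsilon\|X_0\|_*\quad\text{and}\quad\|\tilde X-X_0\|_F\ge2\varepsilon\|X_0\|_F .
\]
\end{theorem}

This is a quantitative form of the argument of Cand\`es and Tao \cite{CT}. We include it to show that the order in Theorem~\ref{thm:main} is sharp.

\begin{remark}
Suppose that $\mu\ge2$ and $\mu r\le n^{1/16}$. Theorem~\ref{thm:main} then covers all $\varepsilon\ge n^{-1/16}$, and for smaller $\varepsilon$ the exact recovery theorems of \cite{Yan,Hariri} take over. Hence, for every $\varepsilon\le1/8$, the sample complexity of completion to relative nuclear norm error $\varepsilon$ is of order
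\[
\mu rn\,\min\{\log(1/\varepsilon),\log n\},
\]
and \eqref{SDP} attains it. Our proofs do not use \cite{Yan,Hariri}.
\end{remark}

\section{From alignment to error bounds}\label{sec:geometry}

\subsection{Curvature of the nuclear norm ball}
For $r>1$ the ball has a flat face at $X_0$, which lies in the space $\{UHV^T:H\in\R^{r\times r}\}$. The following version of \eqref{eq:KS} controls everything outside this space.

\begin{lemma}\label{lem:curv}
Assume that $\|X_0+Z\|_*\le\|X_0\|_*$ and set $h:=-\ip{UV^T,Z}$. Then
\[
\|\Pp Z\|_*\le h\qquad\text{and}\qquad\|Z\|_*\le\|U^TZV\|_*+2\sqrt{h\|X_0\|_*}.
\]
\end{lemma}

\begin{proof}
Write $X=X_0+Z=LR^T$ with $\|L\|_F^2=\|R\|_F^2=\|X\|_*$. Since $\ip{UV^T,X_0}=\|X_0\|_*$,
\begin{align*}
\|P_{U^\perp}L\|_F^2+\|P_{V^\perp}R\|_F^2+\|U^TL-V^TR\|_F^2
&=2\|X\|_*-2\ip{UV^T,X}\le2h .
\end{align*}
The first claim follows from $\Pp Z=(P_{U^\perp}L)(P_{V^\perp}R)^T$. For the second, decompose
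\[
Z=U(U^TZV)V^T+P_{U^\perp}X+UU^TXP_{V^\perp}.
\]
The last two terms have total nuclear norm at most
\[
(\|P_{U^\perp}L\|_F+\|P_{V^\perp}R\|_F)\sqrt{\|X\|_*}\le2\sqrt{h\|X_0\|_*}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We work on the event of Proposition~\ref{prop:kernel}. Set $Z=X-X_0$ and let $h$ be as in Lemma~\ref{lem:curv}. By that lemma and \eqref{eq:ker1}, we have $h\le h/2+\varepsilon\|Z\|_*/32$. Therefore
\[
\|\Pp Z\|_*\le h\le\tfrac{\varepsilon}{16}\|Z\|_*.
\]
Now \eqref{eq:ker2} gives $\|U^TZV\|_*\le\frac\varepsilon8\|Z\|_*\le\frac12\|Z\|_*$. The second part of Lemma~\ref{lem:curv} then yields
\[
\|Z\|_*\le4\sqrt{h\|X_0\|_*}\le\sqrt{\varepsilon\|Z\|_*\|X_0\|_*},
\]
which is the claim.\qed

\subsection{Proof of Theorem \ref{thm:lower}}
Let $k=\lceil n/(\mu r)\rceil$, so that $k\le2n/(\mu r)$ and $rk\le n$. Let $X_0$ be block diagonal with $r$ blocks of size $k\times k$, padded with zeros. Inside its block, each of the first $rk$ rows is constant and equal to $\pm1/k$, with independent uniform signs. This matrix is $\mu$-incoherent and has $r$ singular values equal to one.

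Call one of these rows \emph{missed} if none of its $k$ nonzero entries is sampled. This has probability $(1-k/n^2)^m\ge e^{-4d}\ge4\varepsilon$. The number $N$ of missed rows thus satisfies $\E N\ge4\varepsilon rk\ge8$. The events that two given rows are missed are negatively correlated, so $\operatorname{Var}N\le\E N$. By Chebyshev's inequality, $N\ge2\varepsilon rk$ with probability at least $1/2$.

Let $S$ be the restriction of $X_0$ to the missed rows. Then $\|S\|\le1$ and $\ip{S,X_0}=\|S\|_F^2=N/k$. Given the observations and any internal randomness of the estimator, $S$ has a symmetric distribution. Hence $\ip{S,\tilde X}\le0$ with conditional probability at least $1/2$. When both events occur,
\[
\|\tilde X-X_0\|_*\ge N/k\ge2\varepsilon r,\qquad\|\tilde X-X_0\|_F\ge\sqrt{N/k}\ge2\varepsilon\sqrt r .
\]
By averaging, some fixed choice of signs has failure probability at least $1/4$.\qed

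\section{Alignment of the kernel}\label{sec:kernel}

\subsection{Outline of the proof}
Fix $W\in\R^{r\times r}$ with $\|W\|\le1$. To bound $\ip{UWV^T,Z}$ on the kernel, we look for a matrix $Y$ supported on $\Omega$ with $\|\Pp Y\|\le1/2$, $YV\approx UW$, and $Y^TU\approx VW^T$. For a positive semidefinite $\Theta\in\R^{r\times r}$ of trace one, we measure the error by
\[
\err_{W,\Theta}(Y):=\|(YV-UW)\Theta^{1/2}\|_F+\|(Y^TU-VW^T)\Theta^{1/2}\|_F .
\]
The weight $\Theta$ will be adapted to $Z$. This is what keeps the rank out of the logarithm. There are three difficulties.

First, the usual golfing scheme needs $\log(1/\varepsilon)$ batches. Each batch would need oversampling of order $\log(1/\varepsilon)$ to treat all but an $\varepsilon$-fraction of the rows correctly. We instead process one sample at a time, as in the randomized Kaczmarz method \cite{StV}, and clip the correction that a row may request. A row that falls behind then catches up later without disturbing the others. We analyze this in Section~\ref{sec:golf} with a matrix-valued form of the hyperbolic cosine potential familiar from balancing games \cite{Spencer}.

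Second, for fixed $d$ the resulting sparse matrix need not have bounded spectral norm as $n$ grows. For independent entries this is cured by removing a few rows and columns \cite{FO,KMO10,LLV}, but our entries are chosen adaptively. In Section~\ref{sec:prune} we use a moving barrier in the spirit of \cite{BSS,SrV}. We apply it to the individual diagonal entries of the resolvent instead of its trace, which makes the probability of removing a given row independent of the dimension.

Third, these steps treat one pair $(W,\Theta)$ and succeed only with constant probability. Certificates survive the deletion of a few rows, so concentration of measure amplifies the probability enough for a union bound. This is done in Section~\ref{sec:final}.

\subsection{Golfing with clipped updates}\label{sec:golf}
Assume that $m$ is even, and set
\[
\theta:=10^{-7},\qquad\eta:=\frac{\theta}{\alpha n^2},\qquad\Lambda:=\frac{\eta m}{2}=\frac{\theta d}{2},\qquad\rho:=e^{-\theta d/32}+(m\alpha^2)^{1/4}.
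\]
We refer to the $n$ rows and $n$ columns together as \emph{lines}. We write $x\sim x'$ if one of the two lines is a row and the other a column. Put $w_x=u_x$ for a row and $w_x=v_x$ for a column, so that $\sum_xw_xw_x^T=2\,\Id$.

The state of the scheme is a pair $B_t,A_t\in\R^{n\times r}$, with $B_0=A_0=0$. It assigns a vector $z_x\in\R^r$ to each line: a row of $B_t$ if $x$ is a row, and a row of $A_t$ if $x$ is a column. Define
\[
s_x:=\frac{\|z_x\|}{\sqrt\alpha},\qquad\bar z_x:=\frac{z_x}{\max\{1,s_x\}},\qquad p_x:=\cosh s_x-1 .
\]
Let $\bar B_t,\bar A_t$ be the matrices whose rows are the clipped vectors $\bar z_x$. The potential is $K_t:=P_t+G_t$, where
\[
P_t:=\sum_xp_x\,w_xw_x^T,\qquad G_t:=\sum_x\cosh(s_x)\,z_xz_x^T .
\]
Let $\sigma_t=1$ for $t\le m/2$ and $\sigma_t=0$ afterwards. In step $t$ we set
\[
F_t:=\sigma_tUWV^T+\bar B_{t-1}V^T+U\bar A_{t-1}^T\quad\text{if }\|K_{t-1}\|\le1,
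\]
and $F_t:=0$ otherwise. We then put
\begin{gather*}
\Delta_t:=\frac\theta\alpha(F_t)_{a_tb_t}\,e_{a_t}e_{b_t}^T,\qquad\Xi_t:=\Delta_t-\E_{t-1}\Delta_t=\Delta_t-\eta F_t,\\
B_t:=B_{t-1}-\eta\bar B_{t-1}-\Xi_tV,\qquad A_t:=A_{t-1}-\eta\bar A_{t-1}-\Xi_t^TU .
\end{gather*}
Finally, let $M:=\sum_{t\le m}\Xi_t$ and $D:=\eta\sum_{t\le m}F_t$. The matrix $M+D=\sum_t\Delta_t$ is supported on $\Omega$.

\begin{lemma}\label{lem:golf}
For every $t$, the entries of $\frac\theta\alpha F_t$ are bounded by $3\theta$, and the sum of their squares along any line is at most $18\eta\theta n^2$. Moreover, if $\rho\le c$, then with probability at least $3/4$ we have $\|D-\Lambda UWV^T\|\le\Lambda/25$ and
\[
\|(M+D)V-\Lambda UW\|+\|(M+D)^TU-\Lambda VW^T\|\le C\rho .
\]
\end{lemma}

We use the following elementary estimate, whose proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:cosh}
Let $\varphi(\zeta)=\cosh\|\zeta\|$ on $\R^r$ and let $0<\eta<1$. Let $\chi$ be a centered random vector with $\|\chi\|\le1/6$, and put $\zeta^+=\zeta-\eta\zeta/\max\{1,\|\zeta\|\}+\chi$. Then for $\ell\in\{1,3\}$ and $y\in\R^r$,
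\begin{align}
\E\,\varphi(\ell\zeta^+)-1&\le e^{-\eta}\big(\varphi(\ell\zeta)-1\big)+\ell^2\varphi(\ell\zeta)\,\E\|\chi\|^2,\label{eq:c1}\\
\E\,\varphi(\zeta^+)\ip{y,\zeta^+}^2&\le\big(e^{-\eta/2}+6\,\E\|\chi\|^2\big)\varphi(\zeta)\ip{y,\zeta}^2+6\varphi(\zeta)\,\E\ip{y,\chi}^2.\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:golf}]
Quantities without a time index refer to time $t-1$.

\emph{Step 1: variances.} Each of the three terms of $F_t$ has entries bounded by $\alpha$, which gives the first claim. For a row $a$ and a column $b$, put
\[
\kappa_{ab}=\kappa_{ba}:=\frac1{n^2}\Big(\frac\theta\alpha(F_t)_{ab}\Big)^2=\frac{\eta\theta}{\alpha}(F_t)_{ab}^2 ,
\]
and let $\nu_x:=\sum_{x'\sim x}\cosh(s_{x'})\kappa_{xx'}$. If $F_t\ne0$, then $\|K\|\le1$ and
\[
(F_t)_{ab}=\sigma_t\ip{W^Tu_a,v_b}+\ip{\bar z_a,v_b}+\ip{u_a,\bar z_b}.
\]
Summing over the columns $b$, we have
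\[
\sum_b\cosh(s_b)v_bv_b^T\preceq\Id+P\preceq2\,\Id,\qquad\sum_b\cosh(s_b)\bar z_b\bar z_b^T\preceq G .
\]
Hence $\sum_b\cosh(s_b)(F_t)_{ab}^2\le3\alpha(2\sigma_t+2\min\{s_a^2,1\}+\|K\|)$. The same argument applies to columns. Since $s_x^2\le2p_x$, we obtain for every line, whether or not $F_t=0$,
\begin{equation}\label{eq:nu}
\nu_x\le18\eta\theta\qquad\text{and}\qquad\nu_x\le6\eta\theta\,(\sigma_t+2p_x+\|K\|).
\end{equation}
The first inequality contains the second claim of the lemma.

The update of $z_x$ is $z_x-\eta\bar z_x-\xi_x$, where $\xi_x$ is the corresponding row of $\Xi_tV$ or $\Xi_t^TU$. This vector is conditionally centered and satisfies
\[
\|\xi_x\|\le6\theta\sqrt\alpha,\qquad\E_{t-1}\ip{y,\xi_x}^2\le\sum_{x'\sim x}\kappa_{xx'}\ip{y,w_{x'}}^2,\qquad\E_{t-1}\|\xi_x\|^2\le\alpha\nu_x .
\]
So Lemma~\ref{lem:cosh} applies with $\zeta=z_x/\sqrt\alpha$ and $\chi=-\xi_x/\sqrt\alpha$.

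\emph{Step 2: drift of the potential.} By \eqref{eq:c1} with $\ell=1$ and by \eqref{eq:nu}, the conditional expectation of the new value of $p_x$ is at most
\[
e^{-\eta}p_x+(1+p_x)\nu_x\le(e^{-\eta}+30\eta\theta)p_x+6\eta\theta(\sigma_t+\|K\|).
\]
Therefore
\[
\E_{t-1}P_t\preceq(e^{-\eta}+30\eta\theta)P+12\eta\theta(\sigma_t+\|K\|)\Id .
\]
Next we sum \eqref{eq:c2} over all lines and exchange the order of summation in the last term. This gives
\begin{align*}
\E_{t-1}G_t&\preceq(e^{-\eta/2}+108\eta\theta)G+6\sum_{x'}\nu_{x'}w_{x'}w_{x'}^T\\
&\preceq(e^{-\eta/2}+108\eta\theta)G+72\eta\theta P+72\eta\theta(\sigma_t+\|K\|)\Id .
\end{align*}
Adding the two bounds and using $e^{-\eta/2}\le1-\eta/3$, we arrive at
\begin{equation}\label{eq:drift}
\E_{t-1}K_t\preceq(1-\eta/4)K_{t-1}+84\eta\theta(\sigma_t+\|K_{t-1}\|)\Id .
\end{equation}

\emph{Step 3: fluctuations.} Let $q_x=\cosh(3s_x)-1$. By \eqref{eq:c1} with $\ell=3$, the conditional expectation of the new value of $q_x$ is at most $(1-\eta/4)q_x+162\eta\theta$. By induction, $\E\cosh(3s_x)\le2$ for all lines and all times.

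Let $K_t^\circ$ be the potential that results if $\Xi_t$ is replaced by $-\eta F_t$ in step $t$. It is predictable, and it differs from $K_t$ only in the terms belonging to the lines $a_t$ and $b_t$. In both versions, the new value of $s_x$ exceeds the old one by at most $6\theta$. The term belonging to a line has Frobenius norm at most $\alpha(1+s_x^2)\cosh s_x$. Consequently,
\[
\|K_t-K_t^\circ\|_F^2\le C\alpha^2\big(\cosh(3s_{a_t})+\cosh(3s_{b_t})\big).
\]
The $t$th sample is independent of the state at time $t-1$. So the martingale differences $N_t:=K_t-\E_{t-1}K_t$ satisfy $\E\|N_t\|_F^2\le C\alpha^2$. Doob's inequality gives
\[
\E\beta^2\le Cm\alpha^2,\qquad\text{where }\beta:=2\max_{t\le m}\Big\|\sum_{j\le t}N_j\Big\|_F .
\]
Orthogonality of martingale differences also gives $\E\|U^TMV\|_F^2\le m(3\theta\alpha)^2$. By Markov's inequality, with probability at least $3/4$,
\begin{equation}\label{eq:event}
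\beta+\|U^TMV\|\le C(m\alpha^2)^{1/2}\le C\rho^2 .
\end{equation}
We assume \eqref{eq:event} from now on. For $\rho\le c$ it implies $\beta\le10^{-5}$.

\emph{Step 4: decay.} Let $L_0=0$ and $L_t=(1-\eta/4)L_{t-1}+N_t$. Summation by parts shows that $\|L_t\|\le\beta$. Let $k_t:=\max\{0,\lambda_{\max}(K_t-L_t)\}$, so that $\|K_t\|\le k_t+\beta$. Since $K_t-L_t=\E_{t-1}K_t-(1-\eta/4)L_{t-1}$, inequality \eqref{eq:drift} yields
\[
k_t\le(1-\eta/8)k_{t-1}+84\eta\theta(\sigma_t+\beta).
\]
It follows that $k_t\le672\theta(1+\beta)$ for all $t$. As $\sigma_t=0$ for $t>m/2$, it also follows that $k_m\le672\theta(e^{-\theta d/16}+\beta)$. Thus
\[
\|K_t\|\le10^{-4}\quad\text{for all }t,\qquad\|K_m\|\le e^{-\theta d/16}+2\beta\le C\rho^2 .
\]
In particular, the alternative $F_t:=0$ is never invoked. Since $B_t^TB_t+A_t^TA_t\preceq K_t$, we have $\|\bar B_t\|,\|\bar A_t\|\le10^{-2}$ and $\|B_m\|,\|A_m\|\le C\rho$. The first of these bounds gives
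\[
\|D-\Lambda UWV^T\|\le2\cdot10^{-2}\eta m=\Lambda/25 .
\]
Summing the updates of $B_t$ and $A_t$ over $t$ shows that
\[
D=\Lambda UWV^T-(B_m+MV)V^T-U(A_m+M^TU)^T .
\]
Hence
\[
(M+D)V-\Lambda UW=-B_m-UA_m^TV-U(U^TMV),
\]
which has norm at most $C\rho$. The transposed quantity is bounded in the same way.
\end{proof}

\subsection{Regularizing a sparse matrix martingale}\label{sec:prune}
The next lemma does not depend on the scheme above. Its bounds do not involve the dimension.

\begin{lemma}\label{lem:prune}
Let $\Phi_1,\dots,\Phi_m\in\R^{n\times n}$ be predictable. Assume that their entries are bounded by $R$, and that the sum of the squared entries along any line is at most $\nu n^2$. Put $\Delta_t=(\Phi_t)_{a_tb_t}e_{a_t}e_{b_t}^T$ and $\Xi_t=\Delta_t-\E_{t-1}\Delta_t$. Let $\gamma>0$ and
\[
1\le\lambda\le\min\Big\{\frac{\gamma}{16R},\frac{\gamma^2}{24m\nu}\Big\}.
\]
Then there is a predictable decreasing sequence of sets of \emph{active} lines with the following properties.
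\begin{itemize}
\item If $\Pi_t$ and $\Pi_t'$ are the coordinate projections onto the rows and columns active in step $t$, then always $\|\sum_{t\le m}\Pi_t\Xi_t\Pi_t'\|\le2\gamma$.
\item Each line is inactive in step $m$ with probability at most $2^{-\lambda}$.
\end{itemize}
\end{lemma}

\begin{proof}
We index $\R^{2n}$ by the lines. Let $J_t$ be the symmetric dilation $\left(\begin{smallmatrix}0&S\\S^T&0\end{smallmatrix}\right)$ of $S=\Pi_t\Delta_t\Pi_t'$, and let $J_t^0=J_t-\E_{t-1}J_t$. Define
\[
H_t:=\gamma\Big(1+\frac tm\Big)\Id-\sum_{j\le t}J_j^0,\qquad\Gamma_t:=H_t^{-1}.
\]
A line $x$ is active in step $t$ if $(\Gamma_j)_{xx}\le2/\gamma$ for all $j<t$. We show by induction that $H_t\succ0$, and that $(\Gamma_t)_{xx}^\lambda$ is a supermartingale for each $x$.

Assume $H_{t-1}\succ0$ and put $\Gamma:=(H_{t-1}+\frac\gamma m\Id)^{-1}\preceq\Gamma_{t-1}$. The matrix $J_t$ vanishes unless both sampled lines are active. Hence $\|\Gamma^{1/2}J_t\Gamma^{1/2}\|\le4R/\gamma$ for every outcome of the sample. It follows that $Q:=\Gamma^{1/2}J_t^0\Gamma^{1/2}$ satisfies
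\[
\|Q\|\le\frac{8R}{\gamma}\le\frac1{2\lambda}\le\frac12 .
\]
Therefore $H_t\succ0$, and
\[
\Gamma_t=\Gamma^{1/2}(\Id-Q)^{-1}\Gamma^{1/2}\preceq\Gamma^{1/2}(\Id+Q+2Q^2)\Gamma^{1/2}.
\]

Fix a line $x$. Set $g=\Gamma_{xx}$ and $y=\Gamma e_x$, and let $f=g^{-1/2}\Gamma^{1/2}e_x$, which is a unit vector. Then
\[
(\Gamma_t)_{xx}\le g(1+\psi),\qquad\text{where }\psi:=f^TQf+2\|Qf\|^2 .
\]
We have $|\psi|\le2\|Qf\|\le1/\lambda$, and so $(1+\psi)^\lambda\le e^{\lambda\psi}\le1+\lambda\psi+\lambda^2\psi^2$. Since $\E_{t-1}Q=0$,
\[
\E_{t-1}(1+\psi)^\lambda\le1+6\lambda^2\,\E_{t-1}\|Qf\|^2 .
\]
We bound the variance by the second moment and use again that only active lines contribute:
\[
g\,\E_{t-1}\|Qf\|^2\le\E_{t-1}\|\Gamma^{1/2}J_ty\|^2\le\frac4\gamma\cdot\frac1{n^2}\sum_{a,b}(\Phi_t)_{ab}^2(y_a^2+y_b^2)\le\frac{4\nu}\gamma\|y\|^2 .
\]
Together with $\lambda\le\gamma^2/(24m\nu)$ and Bernoulli's inequality, this gives
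\[
\E_{t-1}(\Gamma_t)_{xx}^\lambda\le g^\lambda\Big(1+\lambda\frac{\gamma\|y\|^2}{mg}\Big)\le\Big(g+\frac\gamma m\|y\|^2\Big)^\lambda .
\]
The matrices $\Gamma_{t-1}$ and $\Gamma$ commute, so $\Gamma_{t-1}-\Gamma=\frac\gamma m\Gamma_{t-1}\Gamma\succeq\frac\gamma m\Gamma^2$. The right-hand side above is therefore at most $(\Gamma_{t-1})_{xx}^\lambda$, which completes the induction.

Since $(\Gamma_0)_{xx}=1/\gamma$, the maximal inequality for nonnegative supermartingales gives the second claim. The first follows from $H_m\succ0$, because the largest eigenvalue of a dilation is the spectral norm of the dilated matrix.
\end{proof}

\subsection{Construction of the certificate}

\begin{lemma}\label{lem:cert}
Fix $W$ and $\Theta$, and assume that $m$ is even and $\rho\le c$. With probability at least $1/2$, there is a matrix $Y$ supported on $\Omega$ such that
\[
\|Y\|\le2,\qquad\|\Pp Y\|\le2/5,\qquad\err_{W,\Theta}(Y)\le C\rho .
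\]
\end{lemma}

\begin{proof}
We may assume that $\theta d\ge2$, since $\rho$ is small. Run the scheme of Section~\ref{sec:golf} and apply Lemma~\ref{lem:prune} with
\[
\Phi_t=\frac\theta\alpha F_t,\qquad R=3\theta,\qquad\nu=18\eta\theta,\qquad\gamma=\frac\Lambda{25}.
\]
Then $m\nu=18\theta^2d$, so that $\gamma/(16R)=d/2400$ and $\gamma^2/(24m\nu)=d/(1.08\cdot10^6)$. We may thus take $\lambda=\theta d$. Write $\Pi=\Pi_m$, $\Pi'=\Pi_m'$, and $\tilde M=\sum_t\Pi_t\Xi_t\Pi_t'$, and define
\[
Y:=\Lambda^{-1}\Pi(M+D)\Pi' .
\]
This matrix is supported on $\Omega$. We bound it on the event of Lemma~\ref{lem:golf}.

The active sets decrease, so $\Pi M\Pi'=\Pi\tilde M\Pi'$. Hence
\[
\|Y-\Pi UWV^T\Pi'\|\le\tfrac2{25}+\tfrac1{25},
\]
and in particular $\|Y\|\le2$. Moreover, $\|P_{U^\perp}\Pi U\|=\|P_{U^\perp}(\Pi-\frac12\Id)U\|\le\frac12$, and the same holds for $\Pi'$ and $V$. This shows that $\|\Pp Y\|\le\frac14+\frac3{25}\le\frac25$.

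It remains to bound the error. Put $M^\circ:=\sum_t\Xi_t(\Id-\Pi_t')$. Then $\Pi(M-\tilde M)=\Pi M^\circ$ and $M^\circ(\Id-\Pi')=M^\circ$. Consequently,
\begin{align*}
\Lambda(YV-UW)={}&\Pi\big((M+D)V-\Lambda UW\big)-\Lambda(\Id-\Pi)UW\\
&-\Pi(\tilde M+D)(\Id-\Pi')V-\Pi M^\circ V .
\end{align*}
Using $\Lambda\ge1$, $\|\tilde M+D\|\le2\Lambda$, and $\|\Theta^{1/2}\|_F=1$, we obtain
\begin{align*}
\|(YV-UW)\Theta^{1/2}\|_F\le{}&C\rho+\|(\Id-\Pi)UW\Theta^{1/2}\|_F\\
&+2\|(\Id-\Pi')V\Theta^{1/2}\|_F+\Lambda^{-1}\|M^\circ V\Theta^{1/2}\|_F .
\end{align*}
Each line is inactive with probability at most $2^{-\lambda}$. So the first two norms on the right have unconditional second moment at most $2^{-\lambda}$. For the third, orthogonality of martingale differences gives
\[
\E\|M^\circ V\Theta^{1/2}\|_F^2\le\nu\sum_{t}\sum_b\Prob(b\text{ is inactive in step }t)\,v_b^T\Theta v_b\le m\nu\,2^{-\lambda}\le\Lambda^22^{-\lambda}.
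\]
The other half of $\err_{W,\Theta}(Y)$ is handled by transposition. Since $2^{-\lambda/2}\le\rho$, Markov's inequality bounds all six random terms by $C\rho$ outside an event of probability $1/4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}}\label{sec:final}
Additional samples only shrink the kernel. We may therefore assume that $m$ is even and that
\[
C_2\log(1/\varepsilon)\le d\le2C_2\log(1/\varepsilon)
\]
for a large absolute constant $C_2$. The assumption $\mu r\le\varepsilon n^{1/8}$ implies $1/\varepsilon\le n^{1/8}$, and hence
\begin{equation}\label{eq:small}
\frac{m\alpha^2}{\varepsilon^4}=\frac{d(\mu r)^3}{\varepsilon^4n}\le2C_2\,n^{-3/8}.
\end{equation}
If first $C_2$ and then $C_1$ are chosen large enough, Lemma~\ref{lem:cert} applies with $C\rho\le\varepsilon/128$.

\emph{Step 1: amplification.} Fix $W$ and $\Theta$. Let $\mathcal G\subset([n]^2)^m$ be the set of sample sequences that admit a matrix as in Lemma~\ref{lem:cert}, so that $\Prob(\mathcal G)\ge1/2$. The Hamming distance to $\mathcal G$ changes by at most one if one sample is changed. By the bounded differences inequality \cite{McD}, its mean is at most $\sqrt{m\log(2)/2}$, and it exceeds any $k>0$ with probability at most $2\exp(-k^2/(2m))$. We choose $k=\tau^2/\alpha$ with $\tau=\varepsilon/400$. By \eqref{eq:small}, the failure probability is at most $2\exp(-cn^{3/8})$.

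Suppose that our sample sequence is within distance $k$ of a sequence in $\mathcal G$, and let $Y'$ be the matrix belonging to the latter. Let $S$ be the coordinate projection onto the at most $k$ rows in which its differing samples lie. Then $Y:=(\Id-S)Y'$ is supported on $\Omega$, and $\|SU\|\le\sqrt{k\alpha}=\tau$. We have
\begin{align*}
\Pp Y&=P_{U^\perp}(\Id-S)\Pp Y'-P_{U^\perp}SUU^TY'P_{V^\perp},\\
YV-UW&=(\Id-S)(Y'V-UW)-SUW,\\
Y^TU-VW^T&=(Y'^TU-VW^T)-Y'^TSU .
\end{align*}
These identities show that
\begin{equation}\label{eq:cert}
\|\Pp Y\|\le\tfrac25+2\tau\le\tfrac12,\qquad\err_{W,\Theta}(Y)\le\tfrac\varepsilon{128}+3\tau\le\tfrac\varepsilon{64}.
\end{equation}

\emph{Step 2: nets.} Let $\mathcal W$ consist of $\Id$ and a $\frac12$-net of the spectral norm unit ball of $\R^{r\times r}$. Let $\mathcal N_0$ be a $\frac1r$-net, in spectral norm, of the positive semidefinite matrices of trace one. Volume comparison allows us to take $|\mathcal W|\le5^{r^2}+1$ and $|\mathcal N_0|\le(2r+1)^{r^2}$. Put
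\[
\mathcal N:=\{\tfrac12(\Theta_0+\tfrac1r\Id):\Theta_0\in\mathcal N_0\}.
\]
The elements of $\mathcal N$ are positive definite with trace one. Every positive semidefinite matrix of trace at most one is dominated by $2\Theta$ for some $\Theta\in\mathcal N$.

Since $r\le n^{1/8}$, we have $\log(|\mathcal W||\mathcal N|)\le Cn^{1/4}\log n$. By a union bound, with probability at least $1-\exp(-n^{1/3})$, a matrix $Y$ supported on $\Omega$ and satisfying \eqref{eq:cert} exists for every pair in $\mathcal W\times\mathcal N$.

\emph{Step 3: conclusion.} Let $Z\ne0$ vanish on $\Omega$. Put $Z_1=ZV$, $Z_2=P_{V^\perp}Z^TU$, and $|Z_i|=(Z_i^TZ_i)^{1/2}$. Then $\Tr|Z_i|\le\|Z\|_*$, so there is $\Theta\in\mathcal N$ with $|Z_1|+|Z_2|\preceq4\|Z\|_*\Theta$. For this choice,
\[
\|Z_i\Theta^{-1/2}\|_F^2=\Tr\big(|Z_i|\Theta^{-1}|Z_i|\big)\le4\|Z\|_*\Tr|Z_i|\le4\|Z\|_*^2 .
\]
Let $W\in\mathcal W$, and let $Y$ be the certificate for $(W,\Theta)$. Decomposing $Y$ gives
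\[
0=\ip{Y,Z}=\ip{UWV^T,Z}+\ip{YV-UW,Z_1}+\ip{Y^TU-VW^T,Z_2}+\ip{\Pp Y,\Pp Z}.
\]
By \eqref{eq:cert} and the Cauchy--Schwarz inequality,
\[
|\ip{W,U^TZV}|\le\tfrac12\|\Pp Z\|_*+\tfrac\varepsilon{32}\|Z\|_* .
\]
The choice $W=\Id$ is \eqref{eq:ker1}. Inequality \eqref{eq:ker2} follows because $\|H\|_*\le2\max_{W\in\mathcal W}|\ip{W,H}|$ for every $H\in\R^{r\times r}$.\qed

\section{Outlook}\label{sec:outlook}
We have shown that nuclear norm minimization attains the optimal order of samples for a prescribed accuracy, also when exact recovery is impossible. Several questions are not settled by our argument.
\begin{itemize}
\item \textbf{Larger rank.} The assumption $\mu r\le\varepsilon n^{1/8}$ enters through the fluctuation bound \eqref{eq:event} and through the amplification and union bound in Section~\ref{sec:final}. We do not know whether Theorem~\ref{thm:main} holds for all $\mu r\le n$.
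\item \textbf{The Frobenius norm.} Corollary~\ref{cor:frob} matches Theorem~\ref{thm:lower} when the rank is bounded or $\varepsilon\le r^{-c}$. Removing $\sqrt r$ from the logarithm would require ruling out that the error concentrates in a few singular directions.
\item \textbf{The constant in the exponent.} Our constants are far from optimal. It would be interesting to know whether \eqref{SDP} attains the best exponent among all estimators.
\item \textbf{Noise.} We have treated exact observations. The joint effect of missed rows and noise on the convex estimator for bounded $d$ remains to be determined.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BSS} J.~Batson, D.~Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{BCN} C.~Bordenave, S.~Coste, and R.~R. Nadakuditi. Detection thresholds in very sparse matrix completion. \emph{Found. Comput. Math.} 23, 2023.
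\bibitem{CR} E.~Cand\`es and B.~Recht. Exact matrix completion via convex optimization. \emph{Found. Comput. Math.} 9, 2009.
\bibitem{CT} E.~Cand\`es and T.~Tao. The power of convex relaxation: near-optimal matrix completion. \emph{IEEE Trans. Inf. Theory} 56, 2010.
\bibitem{Chandra} V.~Chandrasekaran, B.~Recht, P.~Parrilo, and A.~Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{Chen} Y.~Chen. Incoherence-optimal matrix completion. \emph{IEEE Trans. Inf. Theory} 61, 2015.
\bibitem{DC} L.~Ding and Y.~Chen. Leave-one-out approach for matrix completion: primal and dual analysis. \emph{IEEE Trans. Inf. Theory} 66, 2020.
\bibitem{FC} Y.~Fei and Y.~Chen. Exponential error rates of SDP for block models: beyond Grothendieck's inequality. \emph{IEEE Trans. Inf. Theory} 65, 2019.
\bibitem{FO} U.~Feige and E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms} 27, 2005.
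\bibitem{GLZ} D.~Gamarnik, Q.~Li, and H.~Zhang. Matrix completion from $O(n)$ samples in linear time. In \emph{COLT}, 2017.
\bibitem{Gross} D.~Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inf. Theory} 57, 2011.
\bibitem{Hariri} E.~Hariri. Optimal matrix completion. arXiv:2611.40571, 2026.
\bibitem{Kelner} J.~Kelner, J.~Li, A.~Liu, A.~Sidford, and K.~Tian. Matrix completion in almost-verification time. In \emph{FOCS}, 2023.
\bibitem{KMO08} R.~Keshavan, A.~Montanari, and S.~Oh. Learning low rank matrices from $O(n)$ entries. In \emph{Allerton Conference}, 2008.
\bibitem{KMO10} R.~Keshavan, A.~Montanari, and S.~Oh. Matrix completion from a few entries. \emph{IEEE Trans. Inf. Theory} 56, 2010.
\bibitem{KKS} J.~Kostin, F.~Krahmer, and D.~St\"oger. How robust is randomized blind deconvolution via nuclear norm minimization against adversarial noise? Preprint, 2023.
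\bibitem{KS} F.~Krahmer and D.~St\"oger. On the convex geometry of blind deconvolution and matrix completion. \emph{Comm. Pure Appl. Math.} 74, 2021.
\bibitem{LLV} C.~Le, E.~Levina, and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.
\bibitem{Spencer} J.~Spencer. Balancing games. \emph{J. Combin. Theory Ser. B} 23, 1977.
\bibitem{SS} N.~Srebro and A.~Shraibman. Rank, trace-norm and max-norm. In \emph{COLT}, 2005.
\bibitem{SrV} N.~Srivastava and R.~Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} 41, 2013.
\bibitem{StV} T.~Strohmer and R.~Vershynin. A randomized Kaczmarz algorithm with exponential convergence. \emph{J. Fourier Anal. Appl.} 15, 2009.
\bibitem{Yan} H.~Yan, Y.~Cao, Y.~Tong, Q.~Zhang, C.~Lu, X.~Hu, and B.~Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894, 2026.
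\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:cosh}}\label{app}
Put $s=\|\zeta\|$, $\zeta'=\zeta-\eta\zeta/\max\{1,s\}$, and $f(\zeta)=\varphi(\zeta)\ip{y,\zeta}^2$. We first treat the deterministic move from $\zeta$ to $\zeta'$, for which we may assume $s>0$. It lowers the norm by $\eta\min\{s,1\}$.

The logarithmic derivative of $\cosh(\ell s)-1$ is $\ell\coth(\ell s/2)$. This function is decreasing in $s$ and is at least $1/\min\{s,1\}$. Hence
\[
\varphi(\ell\zeta')-1\le e^{-\eta}(\varphi(\ell\zeta)-1).
\]
If $s\le2$, then $\ip{y,\zeta'}^2\le(1-\eta/2)^2\ip{y,\zeta}^2$. If $s>2$, then $\varphi(\zeta')\le e^{-\eta\tanh1}\varphi(\zeta)$. Neither factor of $f$ increases, so in both cases $f(\zeta')\le e^{-\eta/2}f(\zeta)$.

We now add the noise. The function $\varphi$ is smooth, with $\|\nabla\varphi\|\le\varphi$ and $\|\nabla^2\varphi\|\le\varphi$. It grows by a factor of at most $e^{1/2}\le2$ over a distance $1/2$. Since $\|\ell\chi\|\le1/2$ and $\E\chi=0$, Taylor's formula gives
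\[
\E\,\varphi(\ell\zeta'+\ell\chi)\le\varphi(\ell\zeta')\big(1+\ell^2\,\E\|\chi\|^2\big).
\]
Together with $\varphi(\ell\zeta')\le\varphi(\ell\zeta)$, this proves \eqref{eq:c1}.

At a point $\zeta''$ on the segment from $\zeta'$ to $\zeta'+\chi$, the second derivative of $f$ in direction $\chi$ is at most
\begin{align*}
&\varphi(\zeta'')\big(\|\chi\|^2\ip{y,\zeta''}^2+4\|\chi\|\,|\ip{y,\zeta''}\ip{y,\chi}|+2\ip{y,\chi}^2\big)\\
&\qquad\le\varphi(\zeta'')\big(3\|\chi\|^2\ip{y,\zeta''}^2+4\ip{y,\chi}^2\big)\\
&\qquad\le12\,\varphi(\zeta')\big(\|\chi\|^2\ip{y,\zeta'}^2+\ip{y,\chi}^2\big).
\end{align*}
In the last step we used $\ip{y,\zeta''}^2\le2\ip{y,\zeta'}^2+2\ip{y,\chi}^2$. Taylor's formula now yields
\[
\E f(\zeta'+\chi)\le f(\zeta')\big(1+6\,\E\|\chi\|^2\big)+6\varphi(\zeta')\,\E\ip{y,\chi}^2,
\]
and \eqref{eq:c2} follows.\qed

\end{document}
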